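\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand\HT{\mathsf{HT}}
\newcommand\LT{\mathsf{LT}}
\newcommand\T{\mathbb{T}}
\newcommand\Hb{\mathbb{H}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\pp{\mathsf{p}}
\newcommand\qq{\mathsf{q}}
\newcommand\ab{\mathsf{a}}
\newcommand\dist{\mathsf{d}}
\newcommand\Lf{\mathsf{L}}
\newcommand\Sf{\mathsf{S}}
\newcommand\hor{\mathfrak{h}}
\newcommand\zf{\mathfrak{z}}
\newcommand\of{\mathfrak{o}}
\newcommand\im{\mathfrak{i}}
\newcommand\ep{\varepsilon}

\begin{document}

\title[Harmonic functions on treebolic space]
{Positive harmonic functions on treebolic space:\\ decomposition by comparison}
\author{Claude}
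\date{Autonomous unpublished manuscript}

\keywords{Treebolic space, horocyclic product, positive harmonic functions,
Harnack inequality, harmonic minorant}
\subjclass{31C05; 60J45, 05C05}

\begin{abstract}
Bendikov, Saloff-Coste, Salvatori and Woess used Martin boundary theory to show
that a positive harmonic function on treebolic space is the sum of a
non-negative harmonic function on the sliced hyperbolic plane and one on the
tree. We derive this theorem, for all values of the parameters, directly from
the Harnack inequality and the minimum principle. The proof gives a formula for
the two summands.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an integer $\pp\ge1$ and a real number $\qq>1$. Let $\T=\T_\pp$ be the
metric tree with edges of length $1$ in which every vertex $v$ has a predecessor
$v^-$ and $\pp$ successors. Write $V(\T)$ for its vertex set and choose a vertex
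$o$. The \emph{height} $\hor:\T\to\R$ vanishes at $o$ and increases with unit
speed along each edge $[v^-,v]$. With $\Hb$ denoting the hyperbolic upper half
plane, \emph{treebolic space} is
$$
\HT=\HT(\qq,\pp)=\{(z,w)\in\Hb\times\T:\ z=x+\im y\,,\ y=\qq^{\hor(w)}\}\,.
$$
Since $w$ determines $y$, we mostly write a point as $\zf=(x,w)\in\R\times\T$,
and we call $\hor(w)$ its height. Each edge carries a \emph{strip}
$\Sf_v=\R\times[v^-,v]$. Each vertex carries a \emph{bifurcation line}
$\Lf_v=\R\times\{v\}$, where one strip arrives from below and $\pp$ strips leave
upwards. For $\pp=1$ one obtains the \emph{sliced} hyperbolic plane $\Hb(\qq)$.

\smallskip

{\sc Bendikov, Saloff-Coste, Salvatori and Woess} constructed Laplacians
$\Delta_{\alpha,\beta}$ on $\HT$, for $\alpha\in\R$ and $\beta>0$, in
\cite{BSSW1}, and studied the associated Brownian motion in \cite{BSSW2}. These
operators project to Laplacians $\Delta^{\Hb}_{\alpha,\beta\pp}$ on $\Hb(\qq)$
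and $\Delta^{\T}_{\alpha,\beta}$ on $\T$. The purpose of this note is to give a
short proof of the main theorem of their third paper \cite{BSSW3}.
\\[8pt]
\textsc{Theorem \ref{thm:decompose}.} ---
{\sl If $h\ge0$ is $\Delta_{\alpha,\beta}$-harmonic on $\HT$, then there are a
$\Delta^{\Hb}_{\alpha,\beta\pp}$-harmonic function $h^{\Hb}\ge0$ and a
$\Delta^{\T}_{\alpha,\beta}$-harmonic function $h^{\T}\ge0$ such that
$$
h(z,w)=h^{\Hb}(z)+h^{\T}(w)\qquad\text{for all }(z,w)\in\HT\,.
$$}

A decomposition of this kind was found by {\sc Woess}~\cite{Wlamp} for
Diestel--Leader graphs, starting from the Dirichlet problem on finite subgraphs.
{\sc Brofferio and Woess}~\cite{BrWo} simplified and extended that work by means
of Martin kernels. Their method was carried over to the manifolds
$\mathsf{Sol}(\pp,\qq)$ by {\sc Brofferio, Salvatori and Woess}~\cite{BSW}, and
to $\HT$ in \cite[\S5]{BSSW3}, which contains the only earlier proof of the above
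theorem that we know of. That proof requires transience, the Green kernel,
Harnack inequalities both for that kernel and for harmonic functions, and the
Martin theory of harmonic spaces. A minimal harmonic function is written as a
limit of Martin kernels, two cases are distinguished according to where the poles
go, and the general function is recovered from the Poisson--Martin integral.

Of these tools we keep only the Harnack inequality for harmonic functions, which
is recalled in \S\ref{sec:Laplacians}. We work with the given function $h$
throughout. In \S\ref{sec:minorant} we show that there is a greatest harmonic
function on the tree which lies below $h$. At the vertices it is
$$
h^{\T}=\lim_{n\to\infty}P^nm\,,\qquad m(v)=\inf_{x\in\R}h(x,v)\,,
$$
where $P$ is an explicit nearest neighbour average. In \S\ref{sec:decomp} we
prove the identity
\begin{equation}\label{eq:four}
h(x+b,w)+h(x,\psi w)=h(x,w)+h(x+b,\psi w)
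\end{equation}
for $b\in\R$ and for automorphisms $\psi$ of $\T$ that fix everything below some
height. Its two sides are positive harmonic functions which agree at low heights
and whose ratio tends to $1$ at large heights. The Harnack inequality forces two
such functions to be equal. From \eqref{eq:four} and the maximality of $h^{\T}$
it follows at once that $h-h^{\T}$ depends on $z$ alone. In \S\ref{sec:further}
we also recover the results of \cite{BSSW3} on the form of minimal harmonic
functions and on the weak Liouville property.

\smallskip

The two geometric observations behind \eqref{eq:four} are those of
\cite[\S5]{BSSW3}: the map $\psi$ does not move low points, and a horizontal
translation hardly moves high ones. Applying the Harnack inequality to $Mg-f$,
where $M=\sup f/g$, is a classical device for Liouville and uniqueness theorems;
compare with {\sc Moser}~\cite{Mo} and {\sc Pinchover}~\cite{Pi}. The techniques
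of \S\ref{sec:minorant}, a Phragm\'en--Lindel\"of barrier and the Riesz
decomposition for Markov chains, are classical as well. Our contribution is the
direct route to \eqref{eq:four}, and from there to the theorem.

\section{Laplacians and the Harnack inequality}\label{sec:Laplacians}

This section contains known background. For a function $f$ on $\HT$, let $f_v$ be
its restriction to $\Sf_v$, regarded as a function of $(x,y)$. Let
$\overline\Omega_v$ be the union of the $\pp+1$ closed strips that contain
$\Lf_v$, and let $\Omega_v$ be its interior. The boundary $\partial\Omega_v$
consists of the lines $\Lf_u$, where $u$ is a neighbour of $v$.

\begin{dfn}\label{def:harmonic}
A continuous function $f$ on $\Omega=\HT$ or $\Omega=\Omega_v$ is
\emph{harmonic} if it is smooth in each strip, up to the bifurcation lines
contained in $\Omega$, and satisfies
$$
\Delta_{\alpha,\beta}f=y^2(\partial_x^2+\partial_y^2)f+\alpha\,y\,\partial_yf=0
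$$
in each open strip, as well as
\begin{equation}\label{eq:bif}
\partial_yf_v=\beta\sum_{u\,:\,u^-=v}\partial_yf_u
\qquad\text{on each line }\Lf_v\subset\Omega\,.
\end{equation}
\end{dfn}

By the regularity theorem \cite[Theorem 5.9]{BSSW1}, these are the same functions
as those defined by the mean value property for Brownian motion; see
\cite[\S3]{BSSW3}. We shall only use Definition \ref{def:harmonic}.

For a function of $z$ alone, \eqref{eq:bif} says that the vertical derivative
from below is $\beta\pp$ times the one from above. Thus the harmonic functions on
$\HT$ which depend only on $z$ are exactly the
$\Delta^{\Hb}_{\alpha,\beta\pp}$-harmonic functions on $\Hb(\qq)$. In terms of
the weight
\begin{equation}\label{eq:rho}
\rho(y)=(\beta\pp)^k\,y^{\alpha}\qquad(\qq^{k-1}<y\le\qq^k,\ k\in\Z)\,,
\end{equation}
the conditions on such a function $F$ are that
$\operatorname{div}(\rho\nabla F)=0$ in the strips (with Euclidean divergence and
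gradient) and that $\rho\,\partial_yF$ is continuous. Likewise, the harmonic
functions which depend only on $w$ are exactly the
$\Delta^{\T}_{\alpha,\beta}$-harmonic functions. We call them \emph{harmonic on
$\T$}.

Let $\dist$ be the length metric on $\HT$ given by the hyperbolic length element
in each strip. Moving horizontally, respectively vertically, we see that
\begin{equation}\label{eq:dist}
\dist\bigl((x,w),(x+b,w)\bigr)\le|b|/y\,,\qquad
\dist\bigl((x,w),(x,w')\bigr)\le\dist_{\T}(w,w')\log\qq\,.
\end{equation}
If $b\in\R$, $j\in\Z$, and $\gamma$ is an automorphism of $\T$ with
$\hor\circ\gamma=\hor+j$, then
\begin{equation}\label{eq:group}
(x,w)\mapsto(\qq^jx+b,\gamma w)
\end{equation}
is an isometry which preserves harmonicity. These maps act transitively on the
union $\LT$ of all bifurcation lines.

The following inequality comes from the local theory of \cite[\S4]{BSSW1}, and it
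is used in this form in \cite{BSSW3}. For completeness we deduce it from its
textbook version in the plane. A reader who takes it as known may go on to
\S\ref{sec:minorant}.

\begin{pro}\label{pro:harnack}{\bf [Harnack inequality]}
There are constants $C_d\ge1$ $(d>0)$, with $C_d\to1$ as $d\to0$, such that every
harmonic function $f\ge0$ on $\HT$ satisfies
$$
f(\zf')\le C_d\,f(\zf)\qquad\text{if}\quad\dist(\zf,\zf')\le d\,.
$$
\end{pro}

\begin{proof}
The estimates of Moser and De Giorgi \cite[Theorems 8.20 and 8.22]{GT} give the
following. Let $U\ge0$ be a continuous weak solution of
$\operatorname{div}(\sigma\nabla U)=0$ in the Euclidean disc $|z-z_0|<r$, where
$\sigma$ is measurable and $1/\Lambda\le\sigma\le\Lambda$. Then, with
$K,\theta>0$ depending only on $\Lambda$ and $r$,
\begin{equation}\label{eq:DGM}
|U(z)-U(z_0)|\le K\,|z-z_0|^{\theta}\,U(z_0)\qquad\text{for }|z-z_0|\le r/4\,.
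\end{equation}

We first look near the point $\of=(0,o)$, where $z=\im$. Let $F$ be $f_o$ for
$1/\qq<y\le1$, and the mean of the $\pp$ functions $f_u$ with $u^-=o$ for
$1\le y<\qq$. By \eqref{eq:bif}, $F$ is a weak solution with $\sigma=\rho$. So
\eqref{eq:DGM} holds for $F$ on a disc $B$ with centre $\im$. Since
$0\le f_u\le\pp F$, we get $|f_u-F|\le K'f(\of)$ on the upper half of $B$, where
$B$ and $K'$ do not depend on $f$. The difference $f_u-F$ vanishes for $y=1$.
Hence its odd extension $V$ across that line is a weak solution in $B$ with
$\sigma=(1+|y-1|)^{\alpha}$, and \eqref{eq:DGM} applies to $V+K'f(\of)$. We add
the estimates for $F$ and $V$ and use the maps \eqref{eq:group}. For each
$\ep\in(0,1)$ this gives $\delta>0$, independent of $f$, such that
$$
|f(\zf)-f(\zf_0)|\le\ep f(\zf_0)\qquad
\text{if }\zf_0\in\LT\text{ and }\dist(\zf,\zf_0)\le2\delta\,.
$$
Therefore $f(\zf')\le\frac{1+\ep}{1-\ep}f(\zf)$ when $\dist(\zf,\LT)\le\delta$
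and $\dist(\zf,\zf')\le\delta$.

If $\dist(\zf,\LT)>\delta$, we move $\zf$ into $\Sf_o$ and apply \eqref{eq:DGM}
to $f_o$, with $\sigma=y^\alpha$ and $r=\delta/\qq$. This gives the same bound
for $\dist(\zf,\zf')\le\delta'$, with $\delta'>0$ independent of $f$ and $\zf$.
So the proposition holds for small $d$. Subdividing a path from $\zf$ to $\zf'$
gives it for all $d$.
\end{proof}

In particular, a non-negative harmonic function on $\HT$ is either identically
zero or strictly positive.

\section{Harmonic minorants on the tree}\label{sec:minorant}

We begin with a minimum principle on the unbounded set $\Omega_v$.

\begin{lem}\label{lem:minimum}
Let $f$ be harmonic on $\Omega_v$, and continuous and bounded below on
$\overline\Omega_v$. If $f\ge0$ on $\partial\Omega_v$, then $f\ge0$ on
$\overline\Omega_v$.
\end{lem}

\begin{proof}
Put $Q=x^2-\exp\bigl(\lambda\,|y-\qq^{\hor(v)}|\bigr)$, with $\lambda>0$ so large
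that $\Delta_{\alpha,\beta}Q<0$ in the open strips of $\Omega_v$. For $\ep>0$,
the function $G=f+\ep Q$ tends to $+\infty$ as $|x|\to\infty$, so it attains a
minimum on $\overline\Omega_v$. This cannot happen in an open strip, where
$\Delta_{\alpha,\beta}G<0$. At a minimum on $\Lf_v$ we would have
$\partial_yG_v\le0\le\partial_yG_u$ for all successors $u$ of $v$, whereas
$$
\partial_yG_v-\beta\sum_{u\,:\,u^-=v}\partial_yG_u=\ep\lambda(1+\beta\pp)>0\,.
$$
So the minimum lies on $\partial\Omega_v$, and $f+\ep Q\ge\ep\min Q$ on
$\overline\Omega_v$. Let $\ep\to0$.
\end{proof}

For a function $g$ on $\T$, the differential equation says that
$y^{\alpha}\partial_yg$ is constant on each edge. Thus any values at the vertices
have a unique \emph{interpolation} which solves it, and on each edge this is a
convex combination of the two end values, with weights independent of $g$. On
$[v^-,v]$ with $\hor(v)=k$ we have
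$$
y^{\alpha}\partial_yg=\frac{g(v)-g(v^-)}{r_k}\,,\qquad\text{where}\quad
r_k=\int_{\qq^{k-1}}^{\qq^k}y^{-\alpha}\,dy=\qq^{\alpha-1}\,r_{k+1}\,.
$$
Hence the interpolation satisfies \eqref{eq:bif} at $v$ if and only if
$g(v)=Pg(v)$, where
\begin{equation}\label{eq:P}
Pg(v)=\frac{1}{1+\ab}\Bigl(g(v^-)+\frac{\ab}{\pp}\sum_{u\,:\,u^-=v}g(u)\Bigr)\,,
\qquad\ab=\beta\pp\,\qq^{\alpha-1}.
\end{equation}

\begin{pro}\label{pro:minorant}
Let $h\ge0$ be harmonic on $\HT$, and put $m(v)=\inf_xh(x,v)$ for $v\in V(\T)$.
Then $Pm\le m$. The interpolation $h^{\T}$ of $\lim_nP^nm$ is harmonic on $\T$,
and $0\le h^{\T}\le h$. Every harmonic function $g$ on $\T$, of arbitrary sign,
with $g\le h$ satisfies $g\le h^{\T}$.
\end{pro}

\begin{proof}
Let $c\le m$ be a function on $V(\T)$, and fix a vertex $v$. Interpolate between
the value $Pc(v)$ at $v$ and the values of $c$ at the neighbours of $v$. The
result $c_v$ is bounded and harmonic on $\Omega_v$, and $c_v\le h$ on
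$\partial\Omega_v$. By Lemma \ref{lem:minimum},
\begin{equation}\label{eq:star}
c_v\le h\qquad\text{on }\overline\Omega_v\,.
\end{equation}
For $c=m$, this inequality on $\Lf_v$ says that $Pm(v)\le m(v)$. So $P^nm$
decreases to a function $c$ with $0\le c\le m$ and $Pc=c$. Its interpolation
$h^{\T}$ is non-negative and harmonic, and \eqref{eq:star} for this $c$ shows
that $h^{\T}\le h$. Finally, if $g\le h$ is harmonic on $\T$, then
$g=P^ng\le P^nm$ on $V(\T)$ for all $n$. Hence $g\le h^{\T}$ at the vertices, and
so on all of $\T$.
\end{proof}

\section{Comparison and decomposition of positive harmonic functions}
\label{sec:decomp}

The next lemma takes the place of Martin boundary theory.

\begin{lem}\label{lem:compare}{\bf [Comparison]}
Let $f,g>0$ be harmonic on $\HT$. Suppose that
\begin{enumerate}
\item[\rm(i)] for some $k$, we have $f\le g$ at all points of height $\le k$;
\item[\rm(ii)] for every $\ep>0$ there is $n>k$ such that $f\le(1+\ep)g$ at all
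points of height $\ge n$.
\end{enumerate}
Then $f\le g$ on $\HT$.
\end{lem}

\begin{proof}
Given $n>k$, put $C=C_{(n-k)\log\qq}\,$. For a point $\zf$ with height in
$[k,n]$, let $\zf_0$ be the point of height $k$ vertically below it. By
\eqref{eq:dist} and Proposition \ref{pro:harnack},
$$
f(\zf)\le Cf(\zf_0)\le Cg(\zf_0)\le C^2g(\zf)\,.
$$
Together with (i) and (ii), this shows that $M=\sup f/g$ is finite.

Suppose that $M>1$, and take $n$ as in (ii) for $\ep=(M-1)/2$. The Harnack
inequality also applies to the non-negative harmonic function $Mg-f$. For $\zf$
as above,
$$
(Mg-f)(\zf)\ \ge\ \frac{(Mg-f)(\zf_0)}{C}\ \ge\ \frac{M-1}{C}\,g(\zf_0)
\ \ge\ \frac{M-1}{C^2}\,g(\zf)\,.
$$
Thus $f/g\le M-(M-1)/C^2$ at heights in $[k,n]$, while $f/g\le(M+1)/2$ at all
other heights. This contradicts the definition of $M$.
\end{proof}

Let $\Gamma$ be the group of those automorphisms $\psi$ of $\T$ which preserve
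$\hor$ and fix every point of height $\le k$, for some $k=k(\psi)$. If
$\hor(w)=\hor(w')$, then $\psi w=w'$ for some $\psi\in\Gamma$: take a suitable
automorphism of the rooted tree above a common ancestor of $w$ and $w'$, and
extend it by the identity. We write $f^{\psi}(x,w)=f(x,\psi w)$.

\begin{thm}\label{thm:decompose}
Let $h\ge0$ be $\Delta_{\alpha,\beta}$-harmonic on $\HT$. Then
$$
h(z,w)=h^{\Hb}(z)+h^{\T}(w)\qquad\text{for all }(z,w)\in\HT\,,
$$
where $h^{\T}\ge0$ is the $\Delta^{\T}_{\alpha,\beta}$-harmonic function of
Proposition \ref{pro:minorant}, and $h^{\Hb}\ge0$ is
$\Delta^{\Hb}_{\alpha,\beta\pp}$-harmonic on $\Hb(\qq)$.
\end{thm}

\begin{proof}
We may assume that $h>0$. Fix $\psi\in\Gamma$. For $b\in\R$, the functions
$$
f(x,w)=h(x+b,w)+h(x,\psi w)\quad\text{and}\quad
g(x,w)=h(x,w)+h(x+b,\psi w)
$$
are positive and harmonic. They coincide at heights $\le k(\psi)$. For $b\ne0$,
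Proposition \ref{pro:harnack} and \eqref{eq:dist}, applied term by term, give
$f\le C_{|b|/y}\,g$, and $C_{|b|/y}\to1$ as $y\to\infty$. So $f\le g$ by Lemma
\ref{lem:compare}. For $D=h-h^{\psi}$, this reads $D(x+b,w)\le D(x,w)$. As $x$
and $b$ are arbitrary, $D$ does not depend on $x$, which is \eqref{eq:four}.

Consequently $(h^{\T})^{\psi}+D$ is a harmonic function on $\T$. It lies below
$h^{\psi}+D=h$, hence below $h^{\T}$ by Proposition \ref{pro:minorant}. That is,
$$
h-h^{\T}\ \le\ (h-h^{\T})^{\psi}\,.
$$
This holds for all $\psi\in\Gamma$, and $\Gamma$ is transitive on each level set
of $\hor$. Therefore the non-negative harmonic function $h^{\Hb}=h-h^{\T}$
depends only on $z$.
\end{proof}

\section{Minimal and bounded harmonic functions}\label{sec:further}

The proof of the main theorem is complete. We add proofs of two further results
of \cite[\S5]{BSSW3}, again without boundary theory. A positive harmonic function
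$h$ with value $1$ at the origin is \emph{minimal} if every harmonic function
between $0$ and $h$ is a multiple of $h$.

\begin{cor}\label{cor:minimal}
A minimal harmonic function on $\HT$ is the lift of a minimal harmonic function
on $\Hb(\qq)$ or on $\T$.
\end{cor}

\begin{proof}
Both summands in Theorem \ref{thm:decompose} are multiples of $h$, and one of
them is non-zero. So $h$ is lifted from one of the two factors. It is minimal
there, because harmonic minorants lift to $\HT$.
\end{proof}

By \cite{BSSW2}, the condition $\ab=1$ in the next theorem means that Brownian
motion on $\HT$ has rate of escape zero.

\begin{thm}\label{thm:Liouville}{\bf [Weak Liouville property]}
Let $\pp\ge2$. All bounded harmonic functions on $\HT$ are constant if and only
if $\ab=\beta\pp\,\qq^{\alpha-1}=1$.
\end{thm}

\begin{proof}
\emph{Case 1: $\ab=1$.} Let $f$ be bounded and harmonic, and let $I(k)$ be its
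infimum at height $k\in\Z$. The inequality $Pm\le m$ for $f-\inf f$ gives
$I(k-1)+I(k+1)\le2I(k)$. A bounded concave function on $\Z$ is constant, and by
Lemma \ref{lem:minimum} this constant is $\inf_{\HT}f$. So at each integer
height, $f$ has the same infimum as on $\HT$, and likewise the same supremum.

Now let $h$ be bounded and harmonic; we may assume $h\ge0$. The function
$h(x+b,w)-h(x,w)$ tends to $0$ uniformly as $y\to\infty$, by Proposition
\ref{pro:harnack}, and $h-h^{\psi}$ vanishes at low heights for $\psi\in\Gamma$.
By the preceding paragraph, both vanish identically. So $h$ is constant at height
$0$, and therefore everywhere.

\smallskip

For the other cases, define $\kappa$ by $\qq^{\kappa-1}=\ab$. The weight
\eqref{eq:rho} satisfies $\rho(\qq y)=\qq^{\kappa}\rho(y)$, so $\rho(y)/y^\kappa$
lies between two positive constants. The function $s(y)=\int_1^ydt/\rho(t)$ is
harmonic.

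\smallskip\noindent
\emph{Case 2: $\ab>1$.} Here $s$ is bounded on $[1,\infty)$. Choose two of the
branches of $\T$ that leave $o$ upwards. The function which equals $s$ on the
first, $-s$ on the second, and $0$ elsewhere is harmonic, bounded and
non-constant.

\smallskip\noindent
\emph{Case 3: $\ab<1$.} Here $\kappa<1$, and $s\to\infty$ as $y\to\infty$. The
function $\varphi(y)\cos x$ is harmonic if $\varphi$, as a function of $s$, is a
$C^1$ solution of $\ddot\varphi=\rho^2\varphi$. Let $\chi$ be the solution with
$\chi=1$ and $\dot\chi=0$ at $s=0$. It is convex and $\ge1$, and it grows at
least linearly as $s\to\infty$. So
$\varphi=\chi\int_s^\infty\chi^{-2}$ is a positive solution, and
$\dot\varphi\le\int_s^\infty\dot\chi\,\chi^{-2}-1/\chi=0$. We return to the
variable $y$ and integrate $(\rho\varphi')'=\rho\varphi$ over $[y,1]$. Since
$\varphi$ is non-increasing, we obtain, with constants $K,K'$,
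$$
-\frac{\varphi'(y)}{\varphi(y)}\le\frac{1}{\rho(y)}\Bigl(K+\int_y^1\rho(t)\,dt\Bigr)
\le K'y^{-\kappa}\Bigl(1+\int_y^1t^{\kappa}\,dt\Bigr)\,,\qquad0<y<1\,.
$$
The right hand side is integrable on $(0,1)$ because $\kappa<1$. Hence $\varphi$
is bounded, and $\varphi(y)\cos x$ is a non-constant bounded harmonic function.
\end{proof}

\end{document}
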